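\documentclass[man,12pt,floatsintext]{apa7}
\usepackage{amsmath,amsfonts,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\def\ex{\mathsf{E}}
\def\pr{\mathsf{P}}
\def\PP{\mathbf{P}}
\def\fdp{\mathrm{FDP}}
\def\fdr{\mathrm{FDR}}
\def\cM{\mathcal{M}}

\title{Calibrating Conditional Multiple Tests Under Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Calibrated Conditional Tests}
\authorsnames{}
\authorsaffiliations{}

\abstract{Conditional multiple testing discards the $p$-values above a threshold, rescales the rest, and analyzes them as if they were the whole study. The method gains power when many null hypotheses are conservative, and it remains available when only significant results are reported. Its false discovery rate (FDR) guarantee, however, assumes independence. Whether the guarantee extends to positive regression dependence, as that of the ordinary Benjamini--Hochberg (BH) procedure does, has remained open. We show that it does not, and we determine the exact size of the failure. At every level $\alpha\le 1/e$ and every threshold in $(0,1)$, the worst-case size of the conditional Simes test is $e\alpha$, and the worst-case FDR of the conditional BH procedure is $\alpha[\log(1/\alpha)+e-1]$. The logarithmic inflation already occurs for one-sided normal tests with nonnegative correlations. We then calibrate the method. Running it at the level $\alpha e^{-U}$, with $U$ an independent uniform variable, controls the FDR at $\alpha$ in finite samples. This procedure makes every discovery of the conditional BH procedure at level $\alpha/e$, and no valid procedure can replace $1/e$ by a larger constant.}

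\begin{document}
\maketitle
\setcounter{secnumdepth}{0}

\section{Introduction}

Screening $p$-values before adjusting for multiplicity has become a familiar device in the testing of one-sided and interval hypotheses (e.g., Ellis et al., 2020; Tian \& Ramdas, 2019; Zhao et al., 2019). The analyst keeps the $p$-values that do not exceed a threshold $\lambda$, divides them by $\lambda$, and applies a standard procedure to the results. Hypotheses that lie deep inside the null region are then mostly discarded and no longer add to the multiplicity burden. The same rescaling corrects for publication bias (e.g., Hung \& Fithian, 2020), where the discarded $p$-values, and even their number, are never seen.

The justification of such \emph{conditional} tests rests on independence. Given the set of retained hypotheses, independent $p$-values stay independent, and the rescaled null $p$-values stay valid under a mild condition. The Simes (1986) test therefore keeps its size, and the procedure of Benjamini and Hochberg (1995; BH) keeps its false discovery rate (FDR), as shown by Ellis et al.\ (2020) and Zhao et al.\ (2019). In applications, however, tests share participants, control groups, and outcomes. To our knowledge, it has not been decided whether the conditional Simes and BH procedures are valid under the standard form of positive dependence.

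Three considerations suggest that they should be. First, the ordinary procedures are valid under positive regression dependence on the subset of true nulls (PRDS; Benjamini \& Yekutieli, 2001; see also Sarkar, 1998). Second, positive dependence appears to act in the safe direction: A small $p$-value tends to come with many retained hypotheses and hence with stricter critical values. Third, the existing results for dependent conditional tests are encouraging (Ellis et al., 2020).

None of these considerations settles the matter. First, the usual proofs require that lowering a $p$-value never reduces the number of rejections, and conditional procedures lack this property. Second, stricter critical values can remove true discoveries while leaving false ones, which raises the false discovery proportion. Third, the sufficient conditions of Ellis et al.\ (2020) concern the Bonferroni correction and not step-up procedures.

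Other work on dependence addresses different settings. Su (2018) bounded the FDR of the ordinary BH procedure by $\alpha[\log(1/\alpha)+1]$ when only the null $p$-values are positively dependent, and showed that adversarial non-null $p$-values make the logarithm necessary. Dobriban (2026) showed that the ordinary BH procedure can fail for correlated two-sided normal tests, for which the validity of the Simes test is only partly known (Zhang, 2026). These failures occur outside the PRDS class. The calibration method of Fithian and Lei (2022) gives finite-sample control but uses a model for the dependence.

We have two aims, one diagnostic and one remedial. For diagnosis, we find the exact worst-case error rates of both conditional procedures under PRDS. At the nominal level .05, the conditional Simes test can have size .136, and the conditional BH procedure can have FDR .236. As a remedy, we give a procedure that is valid throughout the PRDS class and uses only the retained $p$-values. It sacrifices at most a factor of $e$ in the nominal level, which we show to be the smallest possible sacrifice.

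We proceed as follows. We first define the procedures and prove that they are valid on average over nominal levels. From this fact we derive the worst-case error rates and the calibrated procedure. A Gaussian example then shows that the failure is not confined to artificial distributions. We close with implications and limitations. The constructions behind the lower bounds are given in the Appendices.

\section{Conditional Tests and Statistical Validity}

\subsection{Conditional Procedures}

Let $\PP=(P_1,\dots,P_m)$ be $p$-values for $m$ hypotheses, and fix $\lambda\in(0,1)$. Write $Q_i=P_i/\lambda$, and call hypothesis $i$ \emph{retained} if $Q_i\le1$. Let $R$ be the number of retained hypotheses, $R_0$ the number of retained true nulls, and $Q_{(1)}\le\dots\le Q_{(R)}$ the ordered retained values.

For a \emph{slope} $s>0$ with $sR\le1$, put
\begin{equation}
K(s)=\max\{k\le R: Q_{(k)}\le sk\},\qquad \max\emptyset=0.
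\label{eq:K}
\end{equation}
The step-up rule with slope $s$ rejects the hypotheses with $Q_i\le sK(s)$, of which there are exactly $K(s)$. Let $\fdp(s)$ be the proportion of true nulls among them, taken to be 0 when nothing is rejected. The \emph{conditional BH procedure} at level $\alpha\in(0,1]$ uses the random slope $\alpha/R$ and rejects nothing if $R=0$. Its FDR is
\begin{equation*}
\fdr(\alpha)=\ex\,[\fdp(\alpha/R)].
\end{equation*}
The procedure makes a rejection if and only if the \emph{conditional Simes $p$-value}
\begin{equation}
S=\min_{1\le k\le R}\frac{RQ_{(k)}}{k}
\label{eq:simes}
\end{equation}
is at most $\alpha$. Note that $S\le1$ when $R\ge1$; we set $S=\infty$ when $R=0$. If all hypotheses are true, then $\fdr(\alpha)=\pr\{S\le\alpha\}$ is the size of the conditional Simes test.

\subsection{Uniform Validity and Positive Dependence}

We make two assumptions, one from each literature. Intuitively, the first says that a null $p$-value is still valid after screening and rescaling. The second says that a larger null $p$-value predicts larger values of all the others. Formally, call a Borel set $D\subseteq[0,1]^m$ \emph{increasing} if it is closed under raising coordinates. For every true null $i$, we require that
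\begin{enumerate}
\item[(a)] $\pr\{P_i\le t\}/t$ is nondecreasing in $t\in(0,1]$, and
\item[(b)] $\pr\{\PP\in D\mid P_i=t\}$ is nondecreasing in $t$ for every increasing set $D$.
\end{enumerate}
Condition (a) is the \emph{uniform validity} of Zhao et al.\ (2019), which is already assumed in the independent case. Condition (b) is PRDS. Let $\cM$ be the class of all models, with any $m$, that satisfy (a) and (b). Let $\cM_0\subset\cM$ consist of those in which all hypotheses are true.

Averaging (b) shows that $\pr\{\PP\in D\mid P_i\le t\}$ is nondecreasing wherever it is defined. Multiplying by the ratio in (a), we find that for every true null $i$ and increasing set $D$,
\begin{equation}
\nu_i(D,t)=\frac{\pr\{\PP\in D,\ Q_i\le t\}}{t}\quad\text{is nondecreasing in }t\in(0,1].
\label{eq:mono}
\end{equation}
All our upper bounds use only (\ref{eq:mono}).\footnote{They therefore also hold when each hypothesis has its own fixed threshold $\lambda_i$ and $Q_i=P_i/\lambda_i$.}

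\subsection{Validity on Average Over Levels}

The difficulty lies in the random slope. Under independence, one removes it by conditioning on the retained set, but (b) says little about such an event. The event $\{R\le r\}$, in contrast, is increasing. We therefore bound the error of a fixed slope on this event and then integrate over $r$.

\subsubsection{A Bound for Fixed Slopes}

For every model in $\cM$ and all constants $r,s>0$ with $sr\le1$,
\begin{equation}
\ex\,[\fdp(s)1\{R\le r\}]\le s\,\ex\,[R_0\,1\{R\le r\}].
\label{eq:fixed}
\end{equation}
To prove (\ref{eq:fixed}), we localize the telescoping argument of Benjamini and Yekutieli (2001; see also Blanchard \& Roquain, 2008). Both sides vanish if $r<1$, so let $\bar k=\lfloor r\rfloor\ge1$. Raising $p$-values cannot increase $R$ or $K(s)$. Hence $D_k=\{R\le r,\ K(s)\le k\}$ is increasing for each $k$, and $D_{\bar k}=\{R\le r\}$. The contribution of a true null $i$ to the left-hand side of (\ref{eq:fixed}) is
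\begin{align*}
\sum_{k=1}^{\bar k}\frac{\pr\{\PP\in D_k\setminus D_{k-1},\ Q_i\le sk\}}{k}
&=s\sum_{k=1}^{\bar k}\big[\nu_i(D_k,sk)-\nu_i(D_{k-1},sk)\big]\\
&\le s\,\nu_i(D_{\bar k},s\bar k)+s\sum_{k=1}^{\bar k-1}\big[\nu_i(D_k,sk)-\nu_i(D_k,s(k+1))\big].
\end{align*}
By (\ref{eq:mono}), each term of the last sum is nonpositive, and $\nu_i(D_{\bar k},s\bar k)\le\nu_i(D_{\bar k},1)=\pr\{R\le r,\ Q_i\le1\}$. Summing over the true nulls gives (\ref{eq:fixed}).

\subsubsection{Averaging}

A procedure that is valid at every level has $\fdr(a)/a\le1$ for all $a$. The conditional BH procedure satisfies this inequality on average over every interval $(0,\alpha]$.

\begin{theorem}\label{th:avg}
For every model in $\cM$ and every $\alpha\in(0,1]$,
\begin{equation}
\int_0^\alpha\frac{\fdr(a)}{a}\,da\le\alpha.
\label{eq:avg}
\end{equation}
\end{theorem}

To see this, substitute $a=\alpha R/r$ on the event $R\ge1$, and apply Tonelli's theorem and (\ref{eq:fixed}) with $s=\alpha/r$:
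\begin{equation*}
\int_0^\alpha\frac{\fdr(a)}{a}\,da
=\int_0^\infty\ex\,[\fdp(\alpha/r)1\{R\le r\}]\,\frac{dr}{r}
\le\alpha\int_0^\infty\ex\,[R_0\,1\{R\le r\}]\,\frac{dr}{r^2}.
\end{equation*}
The right-hand side equals $\alpha\,\ex\,[R_0/\max(R,1)]\le\alpha$.

For a model in $\cM_0$, the left-hand side of (\ref{eq:avg}) is $\int_0^\alpha\pr\{S\le a\}\,da/a$. Writing $\log_+=\max(\log,0)$, we obtain
\begin{equation}
\ex\log_+(y/S)\le y\quad\text{for all }y\in(0,1].
\label{eq:icx}
\end{equation}
A uniform $p$-value satisfies (\ref{eq:icx}) with equality. The inequality is nevertheless weaker than validity, because it lets probability accumulate at a single level.

\section{Calibrating Conditional Tests}

We now determine how much error can accumulate at one level, and then how to prevent it. The upper bounds are proved here. The matching least favorable models are constructed in Appendix A.

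\subsection{Worst-Case Error Rates}

\begin{theorem}\label{th:worst}
For every $\lambda\in(0,1)$ and $\alpha\in(0,1/e]$,
\begin{align}
\sup_{\cM_0}\pr\{S\le\alpha\}&=e\alpha,\label{eq:size}\\
\sup_{\cM}\fdr(\alpha)&=\alpha\,[\log(1/\alpha)+e-1].\label{eq:fdr}
\end{align}
For $\alpha\in(1/e,1)$, both suprema equal 1.
\end{theorem}

\subsubsection{Conditional Simes Test}

The upper bound in (\ref{eq:size}) follows from (\ref{eq:icx}) with $y=e\alpha$, because $1\{S\le\alpha\}\le\log_+(e\alpha/S)$. The same mechanism produces the factor $e$ for geometric means of $p$-values (Vovk \& Wang, 2020).

\subsubsection{Conditional BH Procedure}

We adapt the linking argument of Su (2018), which bounds the false discovery proportion through the null $p$-values alone. Let $S_0$ be the statistic (\ref{eq:simes}) computed from the true nulls. These form a model in $\cM_0$, so $S_0$ satisfies (\ref{eq:icx}). Suppose that the procedure makes $K$ rejections, of which $V\ge1$ are false. The $V$th smallest null $Q_i$ is then at most $\alpha K/R$, so that $S_0\le\alpha KR_0/(VR)\le\alpha K/V$. In all cases, therefore,
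\begin{equation}
\fdp(\alpha/R)\le\min(1,\alpha/S_0).
\label{eq:link}
\end{equation}

Next, we dominate the right-hand side by a mixture of the functions in (\ref{eq:icx}). For $x\in(0,1]\cup\{\infty\}$,
\begin{equation}
\min\Big(1,\frac{\alpha}{x}\Big)\le\alpha+\alpha\log_+\frac1x+\alpha\int_{e\alpha}^1\log_+\Big(\frac yx\Big)\frac{dy}{y^2}+\Big(1-\frac2e\Big)\log_+\frac{e\alpha}{x}.
\label{eq:dual}
\end{equation}
The case $x=\infty$ is trivial. For $e\alpha\le x\le1$, the integral equals $1/x-1-\log(1/x)$, and (\ref{eq:dual}) is an equality. For $x<e\alpha$, put $z=\log(e\alpha/x)>0$. The right-hand side is then $1/e+(1-1/e)z$, and the left-hand side is $\min(1,e^{z-1})$. The inequality holds for $z\le1$ by convexity of the exponential, and it is clear for $z\ge1$.

Setting $x=S_0$ in (\ref{eq:dual}) and using (\ref{eq:link}) and (\ref{eq:icx}) gives
\begin{equation*}
\fdr(\alpha)\le\alpha+\alpha+\alpha\log\frac1{e\alpha}+(e-2)\alpha=\alpha\,[\log(1/\alpha)+e-1],
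\end{equation*}
which is the upper bound in (\ref{eq:fdr}).

\subsection{Calibration by Randomizing the Level}

\subsubsection{Calibration Problem}

One remedy is to lower the nominal level until (\ref{eq:fdr}) equals the target. This is costly: A target of .05 requires a nominal level of about .0076, and the ratio of the two levels tends to 0 with the target. The FDR is not monotone in the rejection set, however, so a procedure that rejects more can have a smaller FDR.

We therefore allow arbitrary procedures, including randomized ones. Say that a procedure has \emph{efficiency $\theta$} at level $\alpha$ if its FDR is at most $\alpha$ throughout $\cM$, and it always rejects every hypothesis that the conditional BH procedure rejects at level $\theta\alpha$. The calibration problem is to find the largest attainable $\theta$.

\subsubsection{Optimal Procedure}

A least favorable model must be tuned to the nominal level, and Theorem \ref{th:avg} says that it cannot be tuned to all levels at once. It thus suffices to draw the level at random.\footnote{Xu and Ramdas (2023) used external randomization for a different purpose, namely to improve procedures that are valid under arbitrary dependence.}

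\begin{theorem}\label{th:calib}
Let $\alpha,\lambda\in(0,1)$, and let $U$ be uniform on $[0,1]$ and independent of the data. The conditional BH procedure at level $\alpha e^{-U}$ has FDR at most $\alpha$ for every model in $\cM$, and it has efficiency $1/e$. No procedure has efficiency greater than $1/e$.
\end{theorem}

Indeed, $\alpha e^{-U}$ has density $1/a$ on $[\alpha/e,\alpha]$. The FDR is thus $\int_{\alpha/e}^\alpha\fdr(a)\,da/a$, which is at most $\alpha$ by (\ref{eq:avg}). The rejection set grows with the level, so the efficiency is $1/e$. Conversely, consider a procedure with efficiency $\theta$. On $\cM_0$, its FDR is the probability of any rejection, which is at least $\pr\{S\le\theta\alpha\}$. Theorem \ref{th:worst} then gives $\min(1,e\theta\alpha)\le\alpha$, that is, $\theta\le1/e$.

\subsubsection{A Nonrandomized Alternative}

Randomization can be avoided at a modest cost. For $R\ge1$, let $\hat R$ be the smallest power of 2 that is at least $R$, and use the slope $\alpha/(2\hat R)$. Because $\{\hat R=2^\ell\}\subseteq\{R\le2^\ell\}$, (\ref{eq:fixed}) bounds the FDR by
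\begin{equation*}
\sum_{\ell\ge0}\frac{\alpha}{2^{\ell+1}}\,\ex\,[R_0\,1\{R\le2^\ell\}]=\alpha\,\ex\Big[\frac{R_0}{\hat R}\,1\{R\ge1\}\Big]\le\alpha.
\end{equation*}
Since $\hat R<2R$, this rule has efficiency $1/4$. Doubling and logarithmic randomization, with the constants 4 and $e$, are familiar from online bidding (Chrobak et al., 2008).

\section{Gaussian Example}

\subsection{Model}

The models in Appendix A are designed to be extreme, so it is natural to ask whether normal tests behave better. Let $(Z_1,\dots,Z_m)$ be multivariate normal with means $\mu_i$, unit variances, and a nonsingular correlation matrix with nonnegative entries. We test $H_i:\mu_i\le0$ using $P_i=1-\Phi(Z_i)$. Condition (a) holds because the normal family has monotone likelihood ratio, and condition (b) holds by Benjamini and Yekutieli (2001). The ordinary BH procedure is thus valid for these models, as are the two calibrated procedures.

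\subsection{Results}

The uncalibrated conditional procedure is not valid for them. The following bound is proved in Appendix B.

\begin{theorem}\label{th:gauss}
For all $\alpha,\lambda\in(0,1)$ and $b>0$, the supremum of $\fdr(\alpha)$ over these normal models is at least $\alpha e^{-b}\log(1+b/\alpha)$.
\end{theorem}

With $b=1/\log(1/\alpha)$, the bound is $[1-o(1)]\,\alpha\log(1/\alpha)$ as $\alpha\to0$. Normal models therefore attain (\ref{eq:fdr}) to first order. Table \ref{tab:values} evaluates our formulas at three conventional levels, at each of which the normal bound exceeds the nominal level.

\begin{table}[!t]
\caption{Error rates and calibrated levels of the conditional procedures.}
\label{tab:values}
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $\alpha=.01$ & $\alpha=.05$ & $\alpha=.10$\\
\midrule
Worst-case Simes size & .027 & .136 & .272\\
Worst-case FDR & .063 & .236 & .402\\
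Lower bound on the worst-case FDR, normal tests & .025 & .073 & .108\\
\midrule
Largest valid fixed level & .0012 & .0076 & .0173\\
Guaranteed level with doubling & .0025 & .0125 & .0250\\
Guaranteed level with randomization & .0037 & .0184 & .0368\\
\bottomrule
\end{tabular}
\end{center}
\textit{Note.} FDR: false discovery rate. The third row uses $b=.3$, $.4$, and $.5$, respectively, and is rounded down.
\end{table}

\section{Discussion}

Conditional testing is attractive because it ignores hypotheses that show no promise and requires no knowledge of unreported tests. We have shown that its step-up versions, unlike the ordinary ones, lose their guarantees under positive regression dependence. The loss is a factor of $e$ for the Simes test and a factor of $\log(1/\alpha)+e-1$ for the BH procedure. Drawing the level from a logarithmically uniform distribution restores FDR control at the smallest possible guaranteed cost.

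Two implications deserve emphasis. First, a modification that only tightens critical values need not be safe for the FDR. Second, numerical checks of validity can mislead. By Theorem \ref{th:avg}, any fixed model looks valid on average over levels, whereas by Theorem \ref{th:worst}, every level fails for some model.

Some questions remain. First, the best efficiency of a nonrandomized procedure is only known to lie between $1/4$ and $1/e$. Second, for normal tests we have identified the worst-case FDR only to first order, and we have not shown that the conditional Simes test fails. Third, our suprema are approached as $m\to\infty$, so the inflation in a small study may be much milder. Finally, we have treated $\lambda$ as fixed. Zhao et al.\ (2019) allowed a data-driven threshold under independence, and the cost of doing so under dependence is unknown.

\appendix

\section{Details of the Least Favorable Models}

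We prove the lower bounds in Theorem \ref{th:worst}. The $p$-values will be independent given a latent variable with two coordinates. The first coordinate mainly governs the number of retained hypotheses and produces the factor $e$. The second governs the excess of small null $p$-values and produces the logarithm. Different latent states lead to rejections at widely separated scales.

\subsection{Latent Variable and Weights}

Fix $\alpha,\lambda\in(0,1)$ and $1<\kappa<\kappa'<e$ with $\kappa\alpha<1$. For $\beta>1$ and an integer $J$, let $C(x)=\beta^x-1$ on $\{0,\dots,J\}$, with increments $\rho(x)=C(x)-C(x-1)$. For $j=1,\dots,J$, let $C_j$ be the greatest convex minorant of $x\mapsto C(x)1\{x\ge j\}$ on $\{0,\dots,J\}$, with increments $\rho_j(x)$. Then
\begin{equation}
C=C_1\ge C_2\ge\dots\ge C_J\ge0,\qquad C_j(J)=C(J),\qquad C_j(x)=0\ \text{ for }x<j,
\label{eq:minorant}
\end{equation}
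and each $\rho_j$ is nonnegative and nondecreasing.

For $x=j+k-1$ with $k\ge1$, the inequality $\beta^k\ge ek\log\beta$ gives
\begin{equation*}
C(x)\ge(1-\beta^{-j})\beta^{j-1}\beta^k\ge(1-\beta^{-j})\beta^{j-1}(e\log\beta)(x-j+1).
\end{equation*}
The right-hand side is affine in $x$ and nonpositive for $x<j$, so it lies below $C_j$. Evaluating at $x=j$ yields $\rho_j(j)\ge(1-\beta^{-j})\,e\log\beta\cdot\rho(j)/(\beta-1)$. We can thus choose $\beta$ close to 1 and then $j_0$, neither depending on $J$, such that
\begin{equation}
\rho_j(j)\ge\kappa'\rho(j)\quad\text{for }j_0\le j\le J.
\label{eq:gain}
\end{equation}

Next, choose a grid $1=u_0>u_1>\dots>u_L=\kappa\alpha$. Let $W=(X,Y)$ have independent coordinates, with $X$ uniform on $\{1,\dots,J\}$ and $Y\in\{0,\dots,L\}$ satisfying $\pr\{Y\ge l\}=u_l$. For $w=(x,y)$, define the weights
\begin{equation*}
h_l(w)=\frac{\rho(x)1\{y\ge l\}}{u_l}\quad(0\le l\le L),\qquad
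h_{L+j}(w)=\frac{\rho_j(x)1\{y=L\}}{\kappa\alpha}\quad(1\le j\le J).
\end{equation*}
Every $h_v$ is nondecreasing in both coordinates and has the same mean $\bar h=C(J)/J$. Let $\pi_v$ be the distribution of $W$ reweighted by $h_v/\bar h$. Each $\pi_v$ is a product distribution. Its $Y$-marginal is stochastically nondecreasing in $v$ by construction, and so is its $X$-marginal by (\ref{eq:minorant}). Hence
\begin{equation}
\pi_0\le_{\rm st}\pi_1\le_{\rm st}\dots\le_{\rm st}\pi_{L+J},
\label{eq:chain}
\end{equation}
where $\le_{\rm st}$ compares the expectations of all coordinatewise nondecreasing functions.

\subsection{Null and Non-Null $p$-Values}

Let $c=\lambda/\max_{v,w}h_v(w)$ and $\delta\in(0,1)$. Partition $(0,1]$ into the intervals $I_v=(\delta^{v+1},\delta^v]$ for $0\le v<L+J$ and $I_{L+J}=(0,\delta^{L+J}]$. Given $W=w$, we draw $n$ null $p$-values independently. For each, $Q_i$ has density $c\,h_v(w)$ on $I_v$. With the remaining probability, $P_i$ is uniform on $(\lambda,1]$. Write $F_w(t)=\pr\{Q_i\le t\mid W=w\}$, and note that $F_w(1)\le\lambda$.

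Choose $\eta>0$ with $\kappa(1+\eta L)<\kappa'$, and define
\begin{equation*}
a_0(w)=c\rho(x)\eta y,\qquad
a_k(w)=c\rho(x)\delta^k\left[\frac{1+\eta(k+1/2)}{\alpha}-\frac1{u_k}\right]\quad(1\le k<L).
\end{equation*}
These numbers are nonnegative, because $u_k>\alpha$, and nondecreasing in $w$. The false hypotheses form blocks $k=0,\dots,L-1$ of sizes $\lfloor n\max_wa_k(w)\rfloor$. Given $W=w$, the first $\lfloor na_k(w)\rfloor$ members of block $k$ have $Q_i=\delta^k$, and the others have $P_i=1$.

\subsection{Verification of the Assumptions}

Because the weights have a common mean, a null $P_i$ has the constant density $c\bar h/\lambda\le1$ on $(0,\lambda]$. It has a constant density of at least 1 on $(\lambda,1]$. Its distribution function is therefore convex, which gives (a).

For (b), note first that the coordinates of $\PP$ are independent given $W=w$ and that each is stochastically nonincreasing in $w$. Thus, for a true null $i$ and an increasing set $D$, the probability $\pr\{\PP\in D\mid P_i=t,\ W=w\}$ is nondecreasing in $t$ and nonincreasing in $w$. It remains to show that the distribution of $W$ given $P_i=t$ is stochastically nonincreasing in $t$.

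For $t/\lambda\in I_v$, this distribution is $\pi_v$, so (\ref{eq:chain}) covers $t\le\lambda$. For $t>\lambda$, it is the distribution of $W$ reweighted by the nonincreasing function $1-F_w(1)$. By the inequality of Harris (1960), two nondecreasing functions of independent variables are nonnegatively correlated. The reweighted distribution is therefore stochastically below that of $W$, which in turn is below $\pi_0$. This proves (b). The model belongs to $\cM$, and its true nulls alone form a model in $\cM_0$.

\subsection{Limiting Rejections}

Let $N(t)=\#\{i:Q_i\le t\}$, and let $\tau=\alpha K/R$ be the rejection threshold of the conditional BH procedure, where $K=K(\alpha/R)$. By (\ref{eq:K}), when $R\ge1$,
\begin{equation}
\tau=\max\{t\in[0,1]:N(t)\ge tR/\alpha\}.
\label{eq:tau}
\end{equation}
Condition on $W=w=(x,y)$ with $y\ge1$. By the Glivenko--Cantelli theorem, as $n\to\infty$, $N(t)/n$ converges uniformly on $[0,1]$ to
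\begin{equation*}
G(t)=F_w(t)+\sum_{k=0}^{L-1}a_k(w)1\{\delta^k\le t\}.
\end{equation*}
The location of $\tau$ is thus governed by the sign of $\Delta(t)=G(t)-tG(1)/\alpha$.

Let $\delta$ be small, with all other constants fixed. We have $F_w(\delta^v)=c\delta^v[h_v(w)+O(\delta)]$ and $G(1)=c\rho(x)[1+\eta y+O(\delta)]$. For $1\le k\le\min(y,L-1)$, it follows that
\begin{equation}
\begin{aligned}
G(\delta^k)&=\alpha^{-1}c\rho(x)\delta^k\,[1+\eta(k+1/2)+O(\delta)],\\
\Delta(\delta^k)&=\alpha^{-1}c\rho(x)\delta^k\,[\eta(k+1/2-y)+O(\delta)].
\end{aligned}
\label{eq:delta}
\end{equation}
Hence $\Delta(\delta^k)<0$ for $1\le k<y$. For these $k$, the slope of $G$ on $(\delta^k,\delta^{k-1})$ is $c\rho(x)/u_{k-1}\le c\rho(x)/(\kappa\alpha)$, which is less than $G(1)/\alpha$. So $\Delta$ decreases on $[\delta^k,\delta^{k-1})$. Since also $\Delta(1)<0$, the function $\Delta$ is bounded above by a negative constant on $[\delta^{y-1},1]$. By (\ref{eq:tau}), $\tau<\delta^{y-1}$ with probability tending to 1.

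Suppose first that $y<L$. Then (\ref{eq:delta}) gives $\Delta(\delta^y)>0$, so $\tau\in[\delta^y,\delta^{y-1})$ with probability tending to 1. No false hypothesis has $Q_i\in(\delta^y,\delta^{y-1})$. The false discovery proportion is therefore asymptotically at least
\begin{equation*}
\frac{F_w(\delta^y)}{G(\delta^y)}\ge\frac{\alpha}{u_y(1+\eta L)}-O(\delta).
\end{equation*}

Suppose next that $y=L$ and $x\ge j_0$. By (\ref{eq:gain}) and the choice of $\eta$,
\begin{equation}
\Delta(\delta^{L+x})=\frac{c\,\delta^{L+x}}{\alpha}\left[\frac{\rho_x(x)}{\kappa}-\rho(x)(1+\eta L)+O(\delta)\right]>0,
\label{eq:last}
\end{equation}
so some hypothesis is rejected with probability tending to 1. All false hypotheses have $Q_i\ge\delta^{L-1}>\tau$, and the false discovery proportion equals 1.

Averaging over $W$ yields
\begin{equation*}
\liminf_{n\to\infty}\fdr(\alpha)\ge\frac{\alpha}{1+\eta L}\sum_{l=1}^{L-1}\frac{u_l-u_{l+1}}{u_l}+\kappa\alpha\Big(1-\frac{j_0}{J}\Big)-O(\delta).
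\end{equation*}
Now let $\delta\to0$, $\eta\to0$, and $J\to\infty$, in this order, and then let the mesh of the grid tend to 0. The bound tends to $\alpha\log[1/(\kappa\alpha)]+\kappa\alpha$. Letting $\kappa\uparrow\min(e,1/\alpha)$ gives the value in (\ref{eq:fdr}) if $\alpha\le1/e$, and the value 1 otherwise.

Finally, delete all false hypotheses. Then (\ref{eq:last}) holds with $\eta=0$, so $\liminf_n\pr\{S\le\alpha\}\ge\kappa\alpha(1-j_0/J)$. This bound can be made arbitrarily close to $\min(e\alpha,1)$, which completes the proof of Theorem \ref{th:worst}.

\section{Details of the Gaussian Example}

We prove Theorem \ref{th:gauss}. In the construction, the false hypotheses alone bring the procedure to the verge of making rejections. A block of small null $p$-values then triggers the rejections. Conservative nulls correlated with that block increase $R$ at the same time and so keep the rejection set small.

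\subsection{Data Generation}

Write $\bar\Phi=1-\Phi$. Fix $\gamma\in(0,1)$, $a\in(0,b)$, and a grid $0=x_0<x_1<\dots<x_M=b$. Let $\varphi(x)=\gamma\alpha/x_k$ on $(x_{k-1},x_k]$, and let $\varphi(x)=0$ for $x>b$. Then $x\varphi(x)\le\gamma\alpha$, and $\varphi(x)=\sum_kc_k1\{x\le x_k\}$ for some constants $c_k>0$.

For integers $n$ and $B>b/\lambda$, let $\xi_1,\dots,\xi_B$ be independent standard normal variables, and put $E_j=B\bar\Phi(\xi_j)$. The test statistics are of three kinds.
\begin{enumerate}
\item For each $j$, there are $n$ copies of $\xi_j$. These hypotheses are true.
\item For each $j$ and $k$, there are $\lfloor nB\lambda c_k\rfloor$ copies of $\xi_j-\bar\Phi^{-1}(x_k/B)+\bar\Phi^{-1}(\lambda)$. These hypotheses are true, because the means are negative. They are retained exactly when $E_j\le x_k$.
\item There are $m_1=\lfloor n/[\alpha H(1/B)]\rfloor$ further independent statistics with mean 1. These hypotheses are false, and $H(t)=\Phi(\Phi^{-1}(t)+1)$ is the distribution function of their $p$-values.
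\end{enumerate}

The density $H'(t)=\exp[\bar\Phi^{-1}(t)-1/2]$ is decreasing and diverges as $t\to0$. Thus $H$ is concave, and $m_1=o(nB)$ as $B\to\infty$. Moreover, $\bar\Phi^{-1}(xt)-\bar\Phi^{-1}(t)\to0$ as $t\to0$ for each $x>0$, so $H(xt)/H(t)\to x$ by l'H\^opital's rule. By monotonicity, this convergence is uniform on $[a,b]$.

Let $N_1(x)$ count the false hypotheses with $P_i\le x/B$. By the Glivenko--Cantelli theorem, we can let $n$ grow so fast with $B$ that $\sup_x|N_1(x)-m_1H(x/B)|=o_p(n)$. Then, uniformly in $x$,
\begin{equation}
\frac{N_1(x)}{n}=\frac x\alpha+o_p(1)\ \text{ on }[a,b],\qquad
\frac{N_1(x)}{n}\le\frac x\alpha\,[1+o_p(1)]\ \text{ on }[a,B].
\label{eq:nonnull}
\end{equation}
The second statement uses $H(x/B)\le(x/a)H(a/B)$, which follows from concavity.

\subsection{Limiting False Discovery Rate}

Consider the event that exactly one of $E_1,\dots,E_B$ is at most $b$ and that its value $E$ is at least $a$. On this event, $E$ has the sub-probability density $(1-b/B)^{B-1}\to e^{-b}$ on $[a,b]$. Counting the three kinds of statistics gives
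\begin{equation*}
\tilde R:=\frac{R}{nB\lambda}=1+\varphi(E)+o_p(1).
\end{equation*}

At $t=x/(B\lambda)$, the inequality in (\ref{eq:tau}) states that at least $nx\tilde R/\alpha$ of the $p$-values are at most $x/B$. For $x=E$, their number is at least $n[1+E/\alpha+o_p(1)]$ by (\ref{eq:nonnull}), whereas $nE\tilde R/\alpha\le n[\gamma+E/\alpha+o_p(1)]$. Since $\gamma<1$, we have $x^*:=B\lambda\tau\ge E\ge a$ with probability tending to 1.

The number of rejections is $\tau R/\alpha=nx^*\tilde R/\alpha$. By (\ref{eq:nonnull}), at most $(nx^*/\alpha)[1+o_p(1)]$ of them are correct. The false discovery proportion is thus at least $1-1/[1+\varphi(E)]-o_p(1)$, and
\begin{equation*}
\liminf_{B\to\infty}\fdr(\alpha)\ge e^{-b}\int_a^b\frac{\varphi(x)}{1+\varphi(x)}\,dx.
\end{equation*}
Refining the grid and letting $\gamma\to1$ and $a\to0$, the right-hand side tends to
\begin{equation*}
e^{-b}\int_0^b\frac{\alpha}{\alpha+x}\,dx=\alpha e^{-b}\log(1+b/\alpha).
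\end{equation*}

The correlation matrix used so far has nonnegative entries but is singular. To remove the singularity, replace each $Z_i-\mu_i$ by $\sqrt{1-\varepsilon}\,(Z_i-\mu_i)+\sqrt\varepsilon\,\zeta_i$, where the $\zeta_i$ are new independent standard normal variables. The rejection set depends only on comparisons of the $p$-values with finitely many constants, and ties with these constants have probability 0. The FDR therefore converges as $\varepsilon\to0$, which completes the proof.

\section*{References}

\noindent Benjamini, Y., \& Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society, Series B}, \emph{57}, 289--300.

\noindent Benjamini, Y., \& Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{The Annals of Statistics}, \emph{29}, 1165--1188.

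\noindent Blanchard, G., \& Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electronic Journal of Statistics}, \emph{2}, 963--992.

\noindent Chrobak, M., Kenyon, C., Noga, J., \& Young, N. E. (2008). Incremental medians via online bidding. \emph{Algorithmica}, \emph{50}, 455--478.

\noindent Dobriban, E. (2026). \emph{The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests}. arXiv:2607.12208.

\noindent Ellis, J. L., Pecanka, J., \& Goeman, J. J. (2020). Gaining power in multiple testing of interval hypotheses via conditionalization. \emph{Biostatistics}, \emph{21}, e65--e79.

\noindent Fithian, W., \& Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{The Annals of Statistics}, \emph{50}, 3091--3118.

\noindent Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, \emph{56}, 13--20.

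\noindent Hung, K., \& Fithian, W. (2020). Statistical methods for replicability assessment. \emph{The Annals of Applied Statistics}, \emph{14}, 1063--1087.

\noindent Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: A proof of the Simes conjecture. \emph{The Annals of Statistics}, \emph{26}, 494--504.

\noindent Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, \emph{73}, 751--754.

\noindent Su, W. J. (2018). \emph{The FDR-linking theorem}. arXiv:1812.08965.

\noindent Tian, J., \& Ramdas, A. (2019). ADDIS: An adaptive discarding algorithm for online FDR control with conservative nulls. \emph{Advances in Neural Information Processing Systems}, \emph{32}.

\noindent Vovk, V., \& Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika}, \emph{107}, 791--808.

\noindent Xu, Z., \& Ramdas, A. (2023). \emph{More powerful multiple testing under dependence via randomization}. arXiv:2305.11126.

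\noindent Zhang, X. (2026). \emph{Exact Simes inequalities for two-sided Gaussian tests}. arXiv:2611.02513.

\noindent Zhao, Q., Small, D. S., \& Su, W. (2019). Multiple testing when many $p$-values are uniformly conservative, with application to testing qualitative interaction in educational interventions. \emph{Journal of the American Statistical Association}, \emph{114}, 1291--1304.

\end{document}
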